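\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\mathd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tm}{T_{\max}}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{On the Blowup of a Nonlinear Nonlocal System:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou, Li, Shi, Wang and Yu proved that the system $u_t=2uv$, $v_t=H(u^2)$,
where $H$ is the Hilbert transform, blows up in $H^1$ whenever $u_0$ is
supported in an interval $(a,b)$ and $\int (x-a)u_0^2v_0\mathd x>0$. They also
gave an explicit bound on the blowup time. We give a simpler proof of this
theorem. It consists of differentiating $(T-t)^4u^2v$ once in time and
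completing two squares, and no nonlinear differential inequality has to be
solved. The resulting bound on the blowup time is less than half of the
original one. The same computation covers periodic data.
\end{abstract}

\textbf{Key words}: Finite time blowup, Hilbert transform, nonlocal system,
test function method.

\section{Introduction}

Singularity formation in 3D incompressible flow is often studied through
models that retain only part of the nonlinearity. Hou and Lei \cite{HL09}
obtained one such model by deleting the convection term from a reformulation
of the axisymmetric Navier--Stokes equations. To imitate its dynamics on the
symmetry axis, Hou, Li, Shi, Wang and Yu \cite{HLSWY} introduced a
one-dimensional system whose inviscid form is
\begin{equation}\label{model}
u_t=2uv,\qquad v_t=H(u^2),\qquad (u,v)|_{t=0}=(u_0,v_0).
\end{equation}
Here $u$ and $v$ are real valued, and
\[
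Hf(x)=\lim_{\epsilon\to0}H_\epsilon f(x),\qquad
H_\epsilon f(x)=\frac1\pi\int_{|x-y|>\epsilon}\frac{f(y)}{x-y}\mathd y .
\]
For data in $H^1(\R)$, the system has a unique $H^1$ solution on a maximal
interval $[0,\Tm)$; see Section 3.

The purpose of this note is to give a short proof of the following theorem.
The bound $\Tm\le T^*$ is the main result of \cite{HLSWY}, and the
intermediate bound in \eqref{bound} sharpens it.

\begin{theorem}\label{main}
Let $u_0,v_0\in H^1(\R)$, with $u_0$ supported in $(a,b)$. Set $L=b-a$ and
\[
C=4\int_a^b(x-a)\,u_0^2v_0\mathd x,\qquad
I_\infty=\int_0^\infty\frac{\mathd y}{\sqrt{y^3+1}} .
\]
If $C>0$, then
\begin{equation}\label{bound}
\Tm\le\left(\frac{2\pi L^2}{C}\right)^{1/3}
<T^*:=\left(\frac{4C}{3\pi L^2}\right)^{-1/3}I_\infty ,
\end{equation}
and $\|u(t)\|_{H^1}+\|v(t)\|_{H^1}\to\infty$ as $t\uparrow\Tm$.
\end{theorem}

The proof in \cite{HLSWY} has two stages. In the first, the moment
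$F=\int(x-a)u^2\mathd x$ is differentiated twice, the term containing $u_t^2$
is discarded, and an identity for the Hilbert transform gives
$F''\ge 2F^2/(\pi L^2)$. The second stage is the analysis of this inequality.
One shows that $F'$ stays positive, reduces to $F(0)=0$, multiplies by $F'$
and integrates, separates variables, and inverts the resulting elliptic
integral to reach a contradiction.

We dispense with the second stage by keeping the discarded term, which is
$4u^2v^2$. It absorbs the derivative of a weight in time: with $s=T-t$ and
$w=s^2u^2$,
\[
\partial_t\big(s^4u^2v\big)=wHw-w+w\,(2sv-1)^2 .
\]
Integrated against $x-a$, the right side is at least the \emph{constant}
$-\pi L^2/2$, whatever the solution. One integration in time then proves
the theorem. The only property of the solution that has to be propagated is
the support of $u$.

Two ingredients are borrowed. The spatial weight $x-a$ and the following
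identity are used as in \cite{HLSWY}, where a more general form is proved and
earlier related work is cited. We prove the case we need in Section 2, by the
same symmetrization.

\begin{proposition}\label{hilbert}
If $f\in H^1(\R)$ vanishes outside $(a,b)$, then
\[
\int_a^b(x-a)\,f\,Hf\mathd x=\frac1{2\pi}\left(\int_a^bf\mathd x\right)^2 .
\]
\end{proposition}

The other ingredient is the use of a weight that vanishes at the final time,
with its derivative absorbed into the nonlinearity. This is the idea of the
test function method of Mitidieri and Pohozaev \cite{MP01}. What we add is
the observation that for \eqref{model} it works directly on the cubic density
$u^2v$, after a single differentiation.

The system \eqref{model} is related to the Constantin--Lax--Majda equation
\cite{CLM85}. Blowup for the inviscid 3D model of \cite{HL09}, under suitable
boundary conditions, was proved by Hou, Shi and Wang \cite{HSW12} and by Hou
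and Lei \cite{HL12}. Both papers use weighted integrals of $\log u$ and, like
\cite{HLSWY}, end with the analysis of a second order differential inequality
or equation. We know of no earlier proof of the blowup theorem for
\eqref{model} other than the one in \cite{HLSWY}.

Section 2 contains the proof of Proposition \ref{hilbert}, and Section 3
recalls the local theory. Section 4 proves Theorem \ref{main} and its periodic
counterpart.

\section{A property of the Hilbert transform}

\begin{proof}[Proof of Proposition \ref{hilbert}]
We have
\[
H_\epsilon f(x)=\frac1\pi\int_\epsilon^\infty\frac{f(x-r)-f(x+r)}{r}\mathd r,
\qquad |f(x-r)-f(x+r)|\le\sqrt{2r}\,\|f_x\|_{L^2},
\]
so $H_\epsilon f\to Hf$ uniformly. Exchange $x$ and $y$, average, and use
$\frac{x-a}{x-y}+\frac{y-a}{y-x}=1$ to get
\begin{align*}
\int_a^b(x-a)f\,H_\epsilon f\mathd x
&=\frac1\pi\iint_{|x-y|>\epsilon}\frac{x-a}{x-y}\,f(x)f(y)\mathd x\mathd y\\
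&=\frac1{2\pi}\iint_{|x-y|>\epsilon}f(x)f(y)\mathd x\mathd y .
\end{align*}
Now let $\epsilon\to0$.
\end{proof}

\section{Local theory in $H^1$}

As in \cite{HLSWY}, we view \eqref{model} as an ordinary differential equation
in $X=H^1\times H^1$. We use Picard's theorem in the following standard form
\cite[Section 4.3]{CH98}. If a map $N$ of a Banach space $X$ into itself is
Lipschitz on bounded sets, then $U_t=N(U)$, $U(0)=U_0$ has a unique maximal
solution $U\in C^1([0,\Tm);X)$, with $\Tm>0$. Moreover
$\|U(t)\|_X\to\infty$ as $t\uparrow\Tm$ if $\Tm<\infty$.

The space $H^1$ is an algebra embedded in the bounded continuous functions,
and $H$ is bounded on $H^1$ because it is the Fourier multiplier
$-i\,\mathrm{sgn}\,\xi$. Hence $N(u,v)=(2uv,H(u^2))$ is a bounded quadratic
map on $X$, and Picard's theorem applies. The first equation in \eqref{model}
gives
\begin{equation}\label{support}
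u(x,t)=u_0(x)\exp\left(2\int_0^tv(x,\tau)\mathd\tau\right),
\end{equation}
so $u(\cdot,t)$ vanishes wherever $u_0$ does. Finally,
$u^2v\in C^1([0,\Tm);H^1)$, which justifies the differentiation under the
integral sign below. All of this holds equally on the circle.

\section{Finite time blowup}

\subsection{Compactly Supported Data}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<T<\Tm$. For $0\le t\le T$ put
\[
s=T-t,\qquad w=s^2u^2\ge0,\qquad m=\int_a^bw\mathd x .
\]
By \eqref{model}, $(u^2v)_t=u^2H(u^2)+4u^2v^2$. Therefore
\begin{equation}\label{pointwise}
\partial_t\big(s^4u^2v\big)=wHw+w\,(4s^2v^2-4sv)\ \ge\ wHw-w .
\end{equation}
Multiply by $x-a\in[0,L]$ and integrate over $(a,b)$. By \eqref{support},
Proposition \ref{hilbert} applies to $w$, so
\begin{equation}\label{key}
\frac{\mathrm d}{\mathrm dt}\int_a^b(x-a)\,s^4u^2v\mathd x
\ \ge\ \frac{m^2}{2\pi}-Lm\ \ge\ -\frac{\pi L^2}{2}.
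\end{equation}
The integral on the left equals $T^4C/4$ at $t=0$ and vanishes at $t=T$. Hence
$T^4C/4\le\pi L^2T/2$, that is,
\begin{equation}\label{final}
CT^3\le2\pi L^2 .
\end{equation}
Since $T<\Tm$ was arbitrary, the first inequality in \eqref{bound} follows.
In particular $\Tm<\infty$, so the $H^1$ norm tends to infinity by Section 3.
For the second inequality, note that
$I_\infty\ge\int_0^\infty(1+y)^{-3/2}\mathd y=2$, which gives
$T^*\ge(6\pi L^2/C)^{1/3}$.
\end{proof}

\begin{remark}\rm
Since $I_\infty=\frac13B(\frac13,\frac16)\approx2.804$, the ratio of the two
bounds in \eqref{bound} is $(8/3)^{1/3}/I_\infty\approx0.494$. The quantity
$C\Tm^3/L^2$ is invariant under the symmetries
$(u,v)\mapsto\lambda\,(u,v)(\mu x,\lambda t)$, $\lambda,\mu>0$, of
\eqref{model}. Thus a bound in terms of $C$ and $L$ alone can be improved only
in its constant. We do not claim that $2\pi$ is optimal.
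\end{remark}

\begin{remark}\rm
Let $Q(t)=\int_a^b(x-a)u^2v\mathd x$. The derivation of \eqref{final} does not
use the sign of $C$ and can start at any time. It therefore gives the a priori
estimate
\[
Q(t)\le\frac{\pi L^2}{2(T-t)^3},\qquad 0\le t<T<\Tm .
\]
In particular, a global solution has $Q\le0$ at all times. Since
$Q'(0)\ge\frac1{2\pi}\|u_0\|_{L^2}^4$ by Proposition \ref{hilbert}, blowup also
occurs when $C=0$ and $u_0\not\equiv0$.
\end{remark}

\subsection{Periodic Data}

For $2\pi$-periodic functions the Hilbert transform is
\[
Hf(x)=\lim_{\epsilon\to0}\frac1{2\pi}\int_\epsilon^\pi
\big(f(x-r)-f(x+r)\big)\cot\frac r2\mathd r .
\]
The periodic theorem of \cite{HLSWY} also follows from \eqref{pointwise}, with
the same gain in the constant.

\begin{theorem}\label{periodic}
Let $u_0,v_0\in H^1(\R/2\pi\mathbb Z)$, with $u_0$ supported, modulo $2\pi$,
in an interval $(a,b)$ of length $L<\pi$. Define $C$ and $I_\infty$ as in
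Theorem \ref{main}, and set $\kappa=\cos(L/2)$. If $C>0$, then the solution of
\eqref{model} blows up in $H^1$ at a time
\[
\Tm\le\left(\frac{2\pi L^2}{\kappa C}\right)^{1/3}
<\left(\frac{4\kappa C}{3\pi L^2}\right)^{-1/3}I_\infty .
\]
\end{theorem}

\begin{proof}
Define $T,s,w,m$ as before. The truncated integrals again converge uniformly,
and the symmetrization of Section 2 gives
\[
\int_a^b(x-a)\,wHw\mathd x
=\frac1{2\pi}\int_a^b\!\!\int_a^b\frac{x-y}2\cot\Big(\frac{x-y}2\Big)
w(x)w(y)\mathd x\mathd y\ \ge\ \frac{\kappa m^2}{2\pi},
\]
because $w\ge0$ and $\theta\cot\theta\ge\cos\theta\ge\kappa$ for
$0<|\theta|\le L/2$. The lower bound in \eqref{key} thus becomes
$\kappa m^2/(2\pi)-Lm\ge-\pi L^2/(2\kappa)$. Integrating in time gives
$\kappa CT^3\le2\pi L^2$. The rest of the proof is that of
Theorem \ref{main}, with $\kappa C$ in place of $C$.
\end{proof}

\end{document}
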